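\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\B{\mathcal{B}}
\def\vp{\varepsilon}
\def\hG{\widehat{\Gamma}}
\def\CLE{\mathrm{CLE}}
\def\SLE{\mathrm{SLE}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Confluence of geodesics in the $\CLE_4$ metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results on the geodesics of the conformally invariant metric on the loops of the conformal loop ensemble $\CLE_4$. First, confluence has a sharp threshold. Remove the ball of radius $t$ around the boundary and consider the component of a given point. With probability exactly $(1-t)_+$, infinitely many disjoint geodesics join the boundary to this component. Otherwise, finitely many loops intercept all such geodesics. Second, the completion of the metric space is geodesic and satisfies strong confluence: a convergent sequence of geodesics eventually contains every compact segment of the interior of its limit. Third, the largest number of loops of diameter at least $\vp$ on any geodesic is $O(\log^2(1/\vp))$, and this order cannot be improved.
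\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Geodesics of random planar metrics tend to merge. This property, called confluence, was established by Le Gall \cite{LG10} for the Brownian sphere and by Gwynne and Miller \cite{GM20} for Liouville quantum gravity. In these spaces, the geodesics from the centre of a metric annulus to its outer boundary enter the annulus at finitely many points, however thin it is. For the Brownian sphere, Miller and Qian \cite{MQ20}, following Angel, Kolesnik and Miermont \cite{AKM17}, proved a strong form of confluence: any two geodesics which are close to each other coincide away from their endpoints. Much of the finer theory of these spaces rests on such statements.

A random metric of a different kind was recently constructed by Kammerer, Kavvadias, Miller and Tian \cite{KKMT1,KKMT2,KKMT3}, after unpublished work of Sheffield, Watson and Wu. Its points are the loops of a $\CLE_4$. It is the limit of the rescaled graph distance between the loops of a $\CLE_\kappa$ as $\kappa\downarrow4$, and it is expected to describe the scaling limit of the duals of $3/2$-stable planar maps. Its geodesics are known to exist and to be unique, but to our knowledge their confluence has remained open. This metric is conformally invariant rather than covariant, so that no scaling relates annuli of different widths and no comparison with the Euclidean metric provides compactness. We settle the question in this article. In contrast with the examples above, the answer depends on the width of the annulus.

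\subsection{Background}

Let $\Gamma$ be a non-nested $\CLE_4$ in the unit disk $\D$, see \cite{SW12}. It is a countable family of disjoint simple loops in $\D$, of which finitely many have diameter larger than any given $\vp>0$. A fixed point $z$ is a.s.\ surrounded by one loop $L(z)$. Werner and Wu \cite{WW13} defined a conformally invariant way to discover these loops from the boundary, the uniform exploration. It gives each loop $L$ a discovery time $t_L>0$, which we call its label. Time is normalized so that $t_{L(z)}$ is exponential with mean $1$.

We regard $\partial=\partial\D$ as an additional point and set $\hG=\Gamma\cup\{\partial\}$. The metric studied here is the metric $d$ on $\hG$ which is denoted by $D^\partial$ in \cite{KKMT1}. It is a measurable function of $\Gamma$ and satisfies $d(\partial,L)=t_L$. For $A,B\in\hG$, we call
$$
[A,B]=\{L\in\hG:\ d(A,L)+d(L,B)=d(A,B)\}
$$
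the geodesic from $A$ to $B$. It is isometric to a dense subset of $[0,d(A,B)]$, see Proposition \ref{prop:reroot}.

The earlier results which are closest to ours are the following. By \cite{KKMT2}, a geodesic between two loops can be drawn as a continuous path whose part outside the loops has Hausdorff dimension zero. In \cite{KKMT3}, geodesics are shown to be unique and to be approximated by concatenations of pieces of geodesics to the boundary. The approximation uses Euclidean annuli in which these geodesics are forced to meet one of two loops. On the discrete side, Kammerer \cite{Kam24} counted the faces on first passage percolation geodesics of stable maps by reversing a uniform peeling exploration. Section \ref{sec:one} is a continuum counterpart of that idea, with harmonic measure in the role of the perimeter, in the spirit of the harmonic measure flow of Norris and Turner \cite{NT12}.

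\subsection{Main results}

Informally, we obtain the following.
\begin{itemize}
\item Geodesics are confluent across every metric annulus of width at least $1$ around the boundary, and this fails with positive probability for each smaller width. See Theorem \ref{th:threshold}.
\item Any two points of the completion of $(\hG,d)$ are joined by a geodesic, and all these geodesics satisfy strong confluence. See Theorem \ref{th:strong}.
\item Every geodesic contains few large loops. See Theorem \ref{th:count}.
\end{itemize}

\paragraph{The threshold for confluence.}
For $t\ge0$, the ball $\B_t(\partial)$ is the closure of the union of $\partial\D$ and of the interiors of the loops with label at most $t$. The components of $\D\setminus\B_t(\partial)$ are its \emph{holes}. We write $H_t(z)$ for the hole which contains $z$, with $H_t(z)=\emptyset$ if there is none. Let $N_t(z)$ be the largest cardinality of a family of geodesics from $\partial$ to loops in $H_t(z)$, no two of which have a loop in common. This number is non-increasing in $t$. Finally, let
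$$
T(z)=\sup\{t\ge0:\ \partial H_t(z)\cap\partial\D\neq\emptyset\}.
$$

\begin{theorem}\label{th:threshold}
Fix $z\in\D$.
\begin{enumerate}[(i)]
\item Almost surely, $N_t(z)=\infty$ for every $t<T(z)$, while for every $t>T(z)$ there is a finite set of loops with labels at most $t$ which meets all the geodesics from $\partial$ to loops in $H_t(z)$.
\item The random variable $T(z)$ is uniform on $[0,1]$. In particular,
$$
\P(N_t(z)=\infty)=(1-t)_+\qquad\text{for all }t\ge0.
$$
\item We have $\P(N_t(z)=1\mid H_t(z)\neq\emptyset)\to1$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Applying this to rational points, we see that a.s.\ confluence holds in all the holes of all the balls of radius at least $1$. The same is true for balls centred at any loop (Corollary \ref{cor:anyloop}). In the coupling with the Gaussian free field (GFF), the critical width $1$ corresponds to the height gap $2\lambda$.

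\paragraph{The completion and strong confluence.}
Let $(X,d)$ be the completion of $(\hG,d)$. A geodesic of $X$ is an isometric embedding $g:[0,\ell]\to X$ with $\ell>0$, which we identify with its range.

\begin{theorem}\label{th:strong}
Almost surely, the following statements hold.
\begin{enumerate}[(i)]
\item Any two distinct points of $X$ are joined by a geodesic.
\item For every geodesic $g:[0,\ell]\to X$, the set $g\cap\hG$ is dense in $g$. For $0<s<s'<\ell$, the segment $g([s,s'])$ is the only geodesic between its endpoints, and it lies in the closure of $[A,B]$ for some $A,B\in\hG$.
\item If geodesics $g_n$ converge to a geodesic $g:[0,\ell]\to X$ for the Hausdorff distance of $X$, and if $0<s<s'<\ell$, then $g([s,s'])\subset g_n$ for all large $n$.
\end{enumerate}
\end{theorem}

In particular, the union of the interiors of all the geodesics of $X$ is covered by countably many segments and has Hausdorff dimension one.

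\paragraph{Large loops on geodesics.}
Both theorems rely on a bound which is uniform over all geodesics. Here and below, $\diam$ and $\dist$ refer to the Euclidean metric. Set
$$
n(\vp)=\sup_{A,B\in\hG}\#\{L\in[A,B]:\ \diam L\ge\vp\}.
$$

\begin{theorem}\label{th:count}
There are constants $0<c<C<\infty$ such that almost surely
$$
c\le\limsup_{\vp\to0}\frac{n(\vp)}{\log^2(1/\vp)}\le C.
$$
\end{theorem}

This may be compared with the diameter of the dual of a $3/2$-stable map of perimeter $2\ell$, which is of order $(\log\ell)^2$ by \cite{Kam23}.

\subsection{Outline}

Section \ref{sec:prelim} collects the properties of the metric and of the uniform exploration that we use. In Section \ref{sec:one}, we show that a newly discovered loop lies on the geodesic to $L(z)$ with probability equal to its harmonic measure. This gives the exact law of the number of loops of large harmonic measure on that geodesic. In Section \ref{sec:all}, we pass from one geodesic to all of them by re-rooting, and we prove Theorem \ref{th:count}. Theorems \ref{th:threshold} and \ref{th:strong} are proved in Sections \ref{sec:threshold} and \ref{sec:strong}, which are independent of each other. Section \ref{sec:discussion} contains an extension and some questions. Throughout, $c$ and $C$ are positive constants which may change from line to line.

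\section{Preliminaries on the $\CLE_4$ metric and the uniform exploration}\label{sec:prelim}

\subsection{The metric and its geodesics}

Let $\Gamma$ be a $\CLE_4$ in a simply connected domain $U$. We write $\inte L$ for the interior of a loop $L$ and call $L\cup\inte L$ a filled loop. The carpet is $\overline U\setminus\bigcup_L\inte L$. The papers \cite{KKMT1,KKMT2,KKMT3} construct a metric $D=D^U$ on $\Gamma$, for which the boundary is not a shortcut. It is a measurable and conformally invariant function of $\Gamma$.

For $A\in\Gamma$, let $\B_r(A)$ be the closure of the union of the interiors of the loops at $D$-distance at most $r$ from $A$. Set $t_A=D(\partial,A)=\inf\{r:\B_r(A)\cap\partial U\ne\emptyset\}$, where $\partial=\partial U$, and define $\B_t(\partial)$ as in the introduction. A continuous path in the carpet is \emph{admissible} if the points which lie on loops are dense in its range. Its length is the supremum of $\sum_iD(L_{i-1},L_i)$ over finite sequences of loops which it visits in chronological order. A \emph{geodesic path} from $A\in\hG$ to $B\in\Gamma$ is an admissible path from $A$ to $B$ of length $D(A,B)$.

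\begin{theorem}[{\cite[Theorem 1.5]{KKMT2}, \cite[Definition 1.3, Theorems 1.5 and 1.8]{KKMT3}}]\label{th:KKMT}
The family $(L,t_L)_{L\in\Gamma}$ has the law of a $\CLE_4$ labelled by its uniform exploration. Moreover, the following statements hold almost surely.
\begin{enumerate}[(a)]
\item For all distinct $A\in\hG$ and $B\in\Gamma$ there is a geodesic path from $A$ to $B$, and all such paths visit the same loops.
\item A geodesic path between two loops $A$ and $B$ does not meet $\partial U$, and its part outside the loops has Hausdorff dimension zero. The distances $D(A,L)$ to the loops $L$ that it visits are dense in $[0,D(A,B)]$.
\item If $A\in\hG$, $B\in\Gamma$ and $\B_r(A)\cap\B_{r'}(B)\ne\emptyset$, then $D(A,B)\le r+r'$.
\item Let $V\subset U$ be a fixed simply connected domain. Let $V^\star$ be obtained by removing from $V$ the closure of the union of the interiors of the loops which are not contained in $V$. If two loops $A,B$ lie in a component $W$ of $V^\star$, then the infimum of the lengths of the admissible paths from $A$ to $B$ in $W$ equals $D^W(A,B)$, computed from the loops in $W$.
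\end{enumerate}
\end{theorem}

In these references, (a) and (c) are stated for fixed boundary arcs. The versions for $A=\partial$ follow by using countably many arcs such that any two boundary points lie in one of them. By conformal invariance, the theorem also applies to Jordan domains of the Riemann sphere. The metric $d$ on $\hG$ is given by
$$
d(\partial,A)=t_A,\qquad d(A,B)=\min\big(D(A,B),\,t_A+t_B\big)\qquad(A,B\in\Gamma).
$$

Let us record some consequences, for a Jordan domain $U$. For $A,B\in\Gamma$, write
$$
\langle A,B\rangle=\{L\in\Gamma:\ D(A,L)+D(L,B)=D(A,B)\}.
$$
By concatenation and (a), this is the set of loops visited by a geodesic path from $A$ to $B$, and they are visited in increasing order of $D(A,\cdot)$. We always parametrize such a path so that it is constant on no interval. Since a non-trivial continuum has dimension at least one, (b) shows that \emph{the times at which the path is on a loop are dense}. We also have
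\begin{equation}\label{eq:sumdiam}
\diam(A\cup B)\le\sum_{L\in\langle A,B\rangle}\diam L .
\end{equation}
Indeed, the union of the path and of these loops is connected. Its projection on any line is therefore an interval, which is covered by the projections of the loops and by a null set.

\begin{lemma}\label{lem:foot}
Almost surely, for every $B\in\Gamma$, the map $d(\partial,\cdot)$ is an isometry from $[\partial,B]$ onto a dense subset of $[0,t_B]$. If $A$ is a loop of $[\partial,B]$, the loops of $[\partial,B]$ with label at least $t_A$ are those of $\langle A,B\rangle$. As $t_A\downarrow0$, the loop $A$ converges to a point of $\partial U$, which we call the \emph{foot} of $B$.
\end{lemma}

\begin{proof}
Since labels are positive, a loop $L$ belongs to $[\partial,B]$ if and only if $t_L+D(L,B)=t_B$. Let $P$ be a geodesic path from $\partial$ to $B$. By (a), it visits every such loop.

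By admissibility, $P$ visits loops $L_n$ with $\dist(L_n,P(0))\to0$. The definition of the labels gives $t_L\le\liminf D(L_n,L)$ for every loop $L$. Suppose that $P$ visits $L$. If it visited $L$ before $L_n$ for infinitely many $n$, then $D(L,L_n)+D(L_n,B)\le t_B$ would give $t_L=0$. Hence, whenever $P$ visits $L$ and then $L'$, we have
$$
t_L+D(L,L')+D(L',B)\le t_B .
$$
Thus $L,L'\in[\partial,B]$ and $d(L,L')=D(L,L')=t_{L'}-t_L$. This proves the isometry and the second assertion. Next, $t_{L_n}=t_B-D(L_n,B)\to0$, so that density follows from (b). Finally, the visiting times of $A$ decrease as $t_A\downarrow0$, and $\diam A\to0$. By continuity of $P$, the loop $A$ converges to a point, which must be $P(0)$.
\end{proof}

\begin{lemma}\label{lem:lsc}
Almost surely, for all $A,B,A_n,B_n\in\hG$ such that $\dist(A_n,B_n)\to0$,
$$
d(A,B)\le\liminf_{n\to\infty}\big(d(A,A_n)+d(B_n,B)\big).
$$
\end{lemma}

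\begin{proof}
Suppose that $d(A,A_n)\le r$ and $d(B,B_n)\le r'$ along a subsequence, and put $t_\partial=0$. Then $A_n$ lies in $\B_r(A)\cup\B_{r-t_A}(\partial)$ and $B_n$ lies in $\B_{r'}(B)\cup\B_{r'-t_B}(\partial)$, where balls of negative radius are empty. These two compact sets therefore meet. If $r\ge t_A$ and $r'\ge t_B$, then $d(A,B)\le t_A+t_B\le r+r'$. In the other cases, the same bound follows from (c).
\end{proof}

The next lemma compares the metrics of two ensembles which agree in some region. It is deterministic once Theorem \ref{th:KKMT} holds for both of them, with (d) for all the polygonal Jordan domains $V$ with rational vertices. It thus applies under any coupling.

\begin{lemma}\label{lem:transfer}
Let $\Gamma$ and $\Gamma'$ be $\CLE_4$ in $U$ and $U'$, with metrics $D$ and $D'$. Let $O\subset U\cap U'$ be a bounded open set such that every filled loop of either ensemble which meets $O$ is contained in $O$ and belongs to both. If a geodesic path of $\Gamma$ between two loops $A$ and $B$ lies in $O$, then $D'(A,B)\le D(A,B)$.
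\end{lemma}

\begin{proof}
Let $x$ be a point of the path. Choose a rational polygonal Jordan domain $V$ with $\overline V\subset O$ which contains $x$, and also the filled loop through $x$ if there is one. By local finiteness, $V^\star$ is $V$ minus the filled loops which are not contained in $V$. It is therefore an open neighbourhood of $x$, and it is the same for both ensembles.

By compactness, we can cut the path, at times when it is on loops $A=A_0,A_1,\dots,A_k=B$, into admissible pieces, each of which lies in a component $W_i$ of such a set $V^\star$. Applying (d) to $\Gamma'$ and then to $\Gamma$, we get
$$
D'(A_{i-1},A_i)\le D^{W_i}(A_{i-1},A_i)\le D(A_{i-1},A_i).
$$
The right-hand sides add up to $D(A,B)$.
\end{proof}

\subsection{The uniform exploration}\label{sec:explo}

We recall the construction of \cite{WW13} in $\D$, with target $0$. See also \cite[Section 3]{WaW17} and \cite[Section 2]{KKMT1}. The $\SLE_4$ bubble measure $M$ is an infinite measure on simple loops which touch $\partial\D$ at one point. It is invariant under the conformal automorphisms of $\D$, and it gives mass $1$ to the bubbles which surround $0$. In the half-plane it takes the form $\int_{\mathbb R}\mu^x\,dx$, where $\mu^x$ is the translate of a measure $\mu^0$ on bubbles rooted at $0$. The measure $\mu^0$ is finite on the bubbles of diameter at least $1$, and $\mu^0(r\mathcal A)=r^{-1}\mu^0(\mathcal A)$ for every set $\mathcal A$ of bubbles and every $r>0$.

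Let $(\gamma_s)$ be a Poisson point process with intensity $ds\otimes M$ and filtration $(\mathcal F_s)$. Let $\tau$ be the first time at which $\gamma_s$ surrounds $0$. For $t<\tau$, the unexplored domain at time $t$ is the hole $H_t=H_t(0)$. We denote by $F_t:\D\to H_t$ the conformal map with $F_t(0)=0$ and $F_t'(0)>0$. We use the following properties.
\begin{enumerate}[(E1)]
\item If a bubble occurs at a time $s\le\tau$, then $L_s=F_{s-}(\gamma_s)$ is a loop with label $s$, and $L_\tau=L(0)$. For $s<\tau$, the hole $H_s$ is the image under $F_{s-}$ of the component of $0$ in $\D\setminus\gamma_s$. By target invariance, the loops $L_s$ are exactly the loops $L$ which are contained in $H_t$ for all $t<t_L$.
\item Let $\sigma$ be a stopping time. On $\{\sigma<\tau\}$, let $\Gamma^{(\sigma)}$ be the image under $F_\sigma^{-1}$ of the loops in $H_\sigma$. Given $\mathcal F_\sigma$, it is a $\CLE_4$ in $\D$, and its labels are the original labels minus $\sigma$. At a deterministic time $t$, the same holds independently in all the holes, given the labelled loops of $\B_t(\partial)$.
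\end{enumerate}

If $\gamma$ does not surround $0$, let $\omega(\gamma)$ be the probability that a Brownian motion started at $0$ hits $\gamma$ before $\partial\D$. Otherwise, set $\omega(\gamma)=0$. For $s<\tau$, the number $\omega(\gamma_s)$ is the harmonic measure of $L_s$ in $H_s$ seen from $0$.

We have $\omega(\gamma)\le C\diam\gamma$. Conversely, $\omega(\gamma)\ge cr$ if $\gamma$ reaches distance $r$ from $\partial\D$ and does not surround $0$. By scaling, $M(\omega\ge\eta)\le C/\eta$ for all $\eta\in(0,1]$, and $M(\omega\ge\eta)\ge c/\eta$ for small $\eta$. Consequently, for small $\eta$,
\begin{equation}\label{eq:m}
c\log(1/\eta)\le m(\eta)\le C\log(1/\eta),\qquad\text{where}\qquad m(\eta)=\int\omega\,\mathbf 1_{\omega\ge\eta}\,dM .
\end{equation}

\section{The loops along a geodesic to the boundary}\label{sec:one}

In this section, we decide whether a newly discovered loop belongs to a geodesic by looking at the foot of that geodesic in the unexplored region.

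\subsection{A Markov property for geodesics}

We first note that a geodesic does not return to a ball which it has left. Let $A\in[\partial,B]$ with $t_A>t$. A geodesic path from $A$ to $B$ lies in $\B_{t_B-t_A}(B)$. By Theorem \ref{th:KKMT}(c), this set is disjoint from $\B_t(\partial)$. Therefore, almost surely, for all such $t$, $A$ and $B$,
\begin{equation}\label{eq:stay}
\text{$A$ and the geodesic paths from $A$ to $B$ lie in the hole of $\B_t(\partial)$ which contains $B$.}
\end{equation}
By (E1), every loop of $[\partial,L(0)]$ is thus of the form $L_s$ with $s\le\tau$.

\begin{lemma}\label{lem:markov}
Let $\sigma>0$ be a stopping time. Almost surely on $\{\sigma<\tau\}$, the following holds for every loop $B\subset H_\sigma$, where $x$ denotes the foot of $F_\sigma^{-1}(B)$ in $\Gamma^{(\sigma)}$.
\begin{enumerate}[(i)]
\item The map $F_\sigma^{-1}$ sends the loops of $[\partial,B]$ with label larger than $\sigma$ onto the loops of the geodesic $[\partial,F_\sigma^{-1}(B)]$ of $\Gamma^{(\sigma)}$.
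\item The map $F_\sigma$ has a radial limit $F_\sigma(x)$ at $x$. Every loop of $[\partial,B]$ with label smaller than $\sigma$ is joined to $F_\sigma(x)$ by a path in $\D\setminus H_\sigma$.
\item If a bubble occurs at time $\sigma$, then $L_\sigma\in[\partial,B]$ if and only if $F_\sigma(x)\in L_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D'$ be the metric of the $\CLE_4$ formed by the loops in $H_\sigma$. Differences of labels are the same in both ensembles. A loop $A$ thus lies on the geodesic to $B$ in the first one if and only if $D(A,B)\le t_B-t_A$, and in the second one if and only if $D'(A,B)\le t_B-t_A$. We apply Lemma \ref{lem:transfer} with $O=H_\sigma$, in both directions. The relevant geodesic paths lie in $O$, by \eqref{eq:stay} for $D$ and by Theorem \ref{th:KKMT}(b) for $D'$.

(ii) Take a loop $A\in[\partial,B]$ with $t_A<\sigma$ and a geodesic path $P:[0,1]\to\D$ from $A$ to $B$. Let $u\in(0,1)$ be the infimum of the times at which $P$ visits a loop with label larger than $\sigma$. Since the times spent on loops are dense, $P([0,u])\subset\B_\sigma(\partial)$, and $P((u,1])\subset H_\sigma$ by \eqref{eq:stay}.

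The preimage under $F_\sigma$ of a path in $H_\sigma$ which lands at a boundary point lands at a point of $\partial\D$, and $F_\sigma$ has the corresponding radial limit there \cite[Proposition 2.14 and Corollary 2.17]{Pom92}. The labels of the loops visited at times decreasing to $u$ decrease to $\sigma$. By (i), the landing point of $F_\sigma^{-1}\circ P$ is therefore $x$, and $F_\sigma(x)=P(u)$.

(iii) If $P(u)\in L_\sigma$, then $L_\sigma\in\langle A,B\rangle\subset[\partial,B]$. Conversely, if $L_\sigma\in[\partial,B]$, then $P$ visits $L_\sigma$, and it visits no loop strictly between its last visit to $L_\sigma$ and the time $u$. These two times are thus equal.
\end{proof}

\subsection{An exact geometric law}

Suppose that a bubble occurs at the stopping time $\sigma<\tau$, and set
\begin{equation}\label{eq:I}
I_\sigma=\{x\in\partial\D:\ F_\sigma\text{ has a radial limit at $x$ which belongs to }L_\sigma\}.
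\end{equation}
This set is $\mathcal F_\sigma$-measurable, and its normalized Lebesgue measure is $\omega(\gamma_\sigma)$. By rotation invariance, the foot of $L(0)$ is uniform on $\partial\D$ and independent of any rotation invariant functional $\Phi(\Gamma)\ge0$. Hence (E2) and Lemma \ref{lem:markov}(iii) give
\begin{equation}\label{eq:key}
\E\Big(\mathbf 1_{L_\sigma\in[\partial,L(0)]}\,\Phi(\Gamma^{(\sigma)})\ \Big|\ \mathcal F_\sigma\Big)=\omega(\gamma_\sigma)\,\E\,\Phi(\Gamma)\qquad\text{on }\{\sigma<\tau\}.
\end{equation}
The times of the bubbles can be listed without repetition as a sequence of stopping times, so that \eqref{eq:key} can be summed over all of them. For $\eta\in(0,1)$, let
$$
K_\eta=\#\{s<\tau:\ L_s\in[\partial,L(0)],\ \omega(\gamma_s)\ge\eta\}.
$$

\begin{proposition}\label{prop:geom}
For every integer $k\ge0$, we have $\P(K_\eta\ge k)=\big(m(\eta)/(1+m(\eta))\big)^k$.
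\end{proposition}

\begin{proof}
The variable $K_\eta$ is a rotation invariant functional of $\Gamma$. By Lemma \ref{lem:markov}(i), the number of times counted by $K_\eta$ which come after the time $s$ of a bubble is $K_\eta(\Gamma^{(s)})$. Classifying subsets according to their first element, we get for $k\ge1$
$$
\binom{K_\eta}{k}=\sum_{s<\tau}\mathbf 1_{L_s\in[\partial,L(0)]}\mathbf 1_{\omega(\gamma_s)\ge\eta}\binom{K_\eta(\Gamma^{(s)})}{k-1}.
$$
The time $\tau$ has mean $1$ and is independent of the bubbles which do not surround $0$. By \eqref{eq:key},
$$
\E\binom{K_\eta}{k}=\E\Big(\sum_{s<\tau}\omega(\gamma_s)\mathbf 1_{\omega(\gamma_s)\ge\eta}\Big)\,\E\binom{K_\eta}{k-1}=m(\eta)\,\E\binom{K_\eta}{k-1}.
$$
It follows that $\E(1+y)^{K_\eta}=1/(1-m(\eta)y)$ for small $y\ge0$, which characterizes the stated geometric law.
\end{proof}

\section{Large loops on all geodesics}\label{sec:all}

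This section is devoted to Theorem \ref{th:count}. We first measure loops by their area, for which union bounds are immediate. We treat the geodesics to the boundary, then move the root to an arbitrary loop, and finally convert areas into diameters.

\subsection{Geodesics to the boundary}

Let $U$ be a Jordan domain of the Riemann sphere, and let $\P_U$ be the law of a $\CLE_4$ in $U$. For a loop $L$, let $|L|$ be the area of $\D\cap\inte L$, where $\inte L$ is the side of $L$ contained in $U$. At most $\pi/a$ loops satisfy $|L|\ge a$.

\begin{lemma}\label{lem:area}
There are constants $C_1,a_0>0$, which do not depend on $U$, with the following property. Let $\mathcal E_a$ be the event that some geodesic $[\partial,B]$ contains more than $C_1\log^2(1/a)$ loops with $|L|\ge a$. Then $\P_U(\mathcal E_a)\le14a^3$ for all $a\le a_0$.
\end{lemma}

\begin{proof}
Fix $z\in U\cap\D$, and explore towards $z$ by mapping $(U,z)$ to $(\D,0)$. Take $\eta=a^5$. By \eqref{eq:key}, the expected number of times $s<\tau$ such that $L_s\in[\partial,L(z)]$, $|L_s|\ge a$ and $\omega(\gamma_s)<\eta$ equals
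$$
\E\sum_{s<\tau}\omega(\gamma_s)\mathbf 1_{\omega(\gamma_s)<\eta}\mathbf 1_{|L_s|\ge a}\le\eta\,\frac\pi a=\pi a^4 .
$$
By Proposition \ref{prop:geom}, we also have $\P\big(K_\eta\ge4(1+m(\eta))\log(1/a)\big)\le a^4$.

Call $z$ bad if $[\partial,L(z)]$ contains more than $C_1\log^2(1/a)$ loops with $|L|\ge a$. By \eqref{eq:m}, for $C_1$ large and $a$ small, a given $z$ is bad with probability at most $(\pi+1)a^4$. On $\mathcal E_a$, consider the last loop $L$ with $|L|\ge a$ on a geodesic which realizes this event. All the points of $\D\cap\inte L$ are bad, so that the bad points have area at least $a$. Markov's inequality gives $\P_U(\mathcal E_a)\le\pi(\pi+1)a^3$.
\end{proof}

\subsection{Re-rooting}

Inversion invariance was used in \cite{KKMT1} to describe balls centred at a loop. We derive here the form that we need.

Kemppainen and Werner \cite{KW16} constructed the nested $\CLE_4$ on the sphere and proved that its law is invariant under M\"obius transformations. Each of its loops has two sides. For a side $U$, let $\Gamma_U$ be the set of outermost loops in $U$, and let $\nu$ be the intensity measure of the collection of sides. Then
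\begin{equation}\label{eq:palm}
\E\sum_UG(U,\Gamma_U)=\int\nu(dU)\,\E_U\,G(U,\Gamma)
\end{equation}
for every measurable $G\ge0$. For bounded sides, this is the Markov property of the nested ensemble. The other sides become bounded when a suitable rational point is sent to infinity.

The logarithms of the conformal radii of the loops around a fixed point form a stationary point process of finite intensity. By scale invariance, so do the logarithms of their areas. Integrating over the point in $\D$, we obtain for $a\le1/2$
\begin{equation}\label{eq:nu}
\nu\big(U^c\subset\D,\ \mathrm{area}(U^c)\ge a\big)\le Ca^{-1}\log(1/a).
\end{equation}

Given a configuration $(U,\Gamma)$ and $L\in\Gamma$, let $U^L$ be the side of $L$ which contains $\partial U$, and let $\Gamma^L=(\Gamma\setminus\{L\})\cup\{\partial U\}$. In the nested ensemble, we have $\Gamma_{U^L}=(\Gamma_U)^L$. Summing over pairs $(U,L)$ in \eqref{eq:palm}, we see that
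\begin{equation}\label{eq:involution}
\nu(dU)\,\P_U(d\Gamma)\sum_{L\in\Gamma}\delta_L\quad\text{is invariant under}\quad(U,\Gamma,L)\mapsto(U^L,\Gamma^L,\partial U).
\end{equation}
In particular, for $\nu(dU)\P_U(d\Gamma)$-almost every configuration, any given almost sure property of the $\CLE_4$ holds for all the configurations $(U^L,\Gamma^L)$.

\begin{proposition}\label{prop:reroot}
For $\nu$-almost every $U\subset\D$, $\P_U$-almost surely, all the configurations $(U^L,\Gamma^L)$ define the same metric $d$ on $\hG$ as $(U,\Gamma)$. Consequently, for a $\CLE_4$ in $\D$, almost surely, for all $A,B\in\hG$, the map $d(A,\cdot)$ is an isometry from $[A,B]$ onto a dense subset of $[0,d(A,B)]$.
\end{proposition}

\begin{proof}
Let $d'$ be the metric on $\hG$ defined by $(U^L,\Gamma^L)$. The two configurations play symmetric roles, so it suffices to show that $d'\le d$. We first check that $d'(A,B)\le D(A,B)$ for distinct $A,B\in\Gamma$.
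\begin{itemize}
\item If $L\notin\langle A,B\rangle$, a geodesic path from $A$ to $B$ lies in the annulus $O=U\cap U^L$, and Lemma \ref{lem:transfer} applies.
\item If $B=L$, let $B_n$ be loops visited by a geodesic path at times which increase strictly to its first visit to $L$. The first case gives $d'(A,B_n)\le D(A,B_n)\le D(A,L)$. Since $\dist(B_n,L)\to0$, we conclude by Lemma \ref{lem:lsc} for $d'$.
\item In the remaining cases, we split the geodesic at $L$.
\end{itemize}
Next, let $A_n\in[\partial U,A]$ be loops which converge to the foot of $A$. Then $d'(A,A_n)\le D(A,A_n)\le t_A$, and Lemma \ref{lem:lsc} gives $d'(A,\partial U)\le t_A$. Thus $d'\le d$.

For such a domain $U$, the last assertion is Lemma \ref{lem:foot} in $U^A$, or in $U$ if $A=\partial$. It transfers to $\D$ by conformal invariance.
\end{proof}

\begin{lemma}\label{lem:allarea}
Let $\Gamma$ be a $\CLE_4$ in $\D$. Almost surely, for all small $a$, every geodesic $[A,B]$ contains at most $C\log^2(1/a)$ loops with $|L|\ge a$.
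\end{lemma}

\begin{proof}
Consider the set of configurations with $U\subset\D$ which have a loop $L$ such that $|L|\ge a$ and $(U^L,\Gamma^L)\in\mathcal E_a$. In $(U^L,\Gamma^L)$, the loop $\partial U$ is the only one whose interior contains $\infty$. By \eqref{eq:involution}, \eqref{eq:nu} and Lemma \ref{lem:area}, the measure of this set under $\nu(dU)\P_U(d\Gamma)$ is therefore at most
$$
\int\nu(dU')\,\mathbf 1_{(U')^c\subset\D,\ \mathrm{area}((U')^c)\ge a}\,\P_{U'}(\mathcal E_a)\le Ca^2\log(1/a).
$$
This is summable along $a=2^{-k}$. The loops with $|L|\ge a$ of a geodesic $[A,B]$ all lie on the geodesic from the first of them to $B$. By the Borel--Cantelli lemma and Proposition \ref{prop:reroot}, the assertion holds under $\P_U$ for $\nu$-almost every $U\subset\D$.

Fix one such $U$ and a conformal map $\varphi:\D\to U$. Koebe's theorem gives $|\varphi'(z)|\ge c(1-|z|)$. If a subset of $\D$ has area at least $a$, then its part at distance at least $a/(4\pi)$ from $\partial\D$ has area at least $a/2$. Its image under $\varphi$ thus has area at least $ca^3$, and the assertion in $\D$ follows.
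\end{proof}

\subsection{From areas to diameters}

We need a polynomial bound on the thinness of loops. Qualitative statements of this kind appear in \cite{KKMT1}.

\begin{lemma}\label{lem:fat}
There is a constant $p$ such that almost surely, for all small $\vp$, every loop with $\diam L\ge\vp$ satisfies $|L|\ge\vp^p$.
\end{lemma}

\begin{proof}
By \cite{SW12}, the loops of $\Gamma$ are the outer boundaries of the outermost clusters of a critical Brownian loop soup in $\D$. We view this soup as the restriction of a soup in the plane.

\emph{Step 1: large clusters contain large Brownian loops.} Choose $0<r<R<1$ such that $L(0)$ lies in $\mathcal A=\{r<|z|<R\}$ with positive probability. On that event, no cluster of the soup in $\D$ crosses $\mathcal A$. Consider the event that a chain of Brownian loops of diameter at most $\delta$ crosses $\mathcal A$. As $\delta\downarrow0$, it decreases to a tail event of probability less than one. Its probability thus tends to zero.

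For $\rho>0$, call a site $x\in(r\rho/2)\mathbb Z^2$ open if a chain of Brownian loops of diameter at most $\delta\rho$ crosses $x+\rho\mathcal A$. This is a percolation with bounded range of dependence, whose law does not depend on $\rho$. By a Peierls argument, we can fix $\delta$ so small that the diameters of its $*$-connected clusters have exponential tails. Take $\rho=\vp^2$. The probability that loops of diameter at most $\delta\vp^2$ form a chain of diameter at least $\vp/2$ in $\D$ is then at most $C\vp^{-4}e^{-c/\vp}$. Outside this event, for small $\vp$, every cluster of diameter at least $\vp$ contains a Brownian loop of diameter at least $\vp^3$.

\emph{Step 2: large Brownian loops enclose a large area.} Let $b$ be a planar Brownian bridge of duration $1$ from $0$ to $0$, and let $S$ be the area which it encloses. On $[0,1/2]$, its law has density at most $2$ with respect to that of Brownian motion. By time $1/2$, the latter disconnects the disk of radius $\sqrt u$ around $0$ from infinity, except with probability $Cu^c$. Hence $\P(S\le u)\le Cu^c$. We also have $\P(\diam b\ge u)\le Ce^{-cu^2}$. The expected number of Brownian loops in $\D$ with diameter at least $\vp^3$ which enclose an area at most $\vp^q$ is thus bounded by
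$$
C\int_0^{\vp^7}e^{-c\vp^6/t}\,\frac{dt}{t^2}+C\int_{\vp^7}^\infty\Big(\frac{\vp^q}{t}\Big)^c\frac{dt}{t^2},
$$
which is $O(\vp)$ if $q$ is large. The Borel--Cantelli lemma along $\vp=2^{-k}$ gives the result with $p=q+1$.
\end{proof}

Lemmas \ref{lem:allarea} and \ref{lem:fat} prove the upper bound in Theorem \ref{th:count}. We will use it in the following form.

\begin{corollary}\label{cor:big}
Almost surely, for every $r>0$ there exists $\vp>0$ such that every geodesic $[A,B]$ with $\diam(A\cup B)\ge r$ contains an element of diameter at least $\vp$.
\end{corollary}

\begin{proof}
Suppose that all the elements of $[A,B]$ have diameter less than $\vp$, with $\vp$ small. Then $\partial\notin[A,B]$, so that $d(A,B)=D(A,B)$ and $\langle A,B\rangle\subset[A,B]$. By \eqref{eq:sumdiam},
$$
\diam(A\cup B)\le\sum_{k\ge0}2^{-k}\vp\,n(2^{-k-1}\vp)\le C\vp\log^2(1/\vp),
$$
which is less than $r$ for $\vp$ small enough.
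\end{proof}

\subsection{The lower bound}

\begin{proof}[End of the proof of Theorem \ref{th:count}]
We apply Proposition \ref{prop:geom} in many different holes. We first work in the upper half-plane. By Proposition \ref{prop:touch} below, whose proof does not use the present section, the holes at time $1$ are bounded. For $R$ large, the event
$$
\{|w-i|<1/R\}\subset H_1(i)\subset\{|w|<R\}
$$
therefore has positive probability. The translation by $3R$ is ergodic for the loop soup, hence for the labelled ensemble. So the translate of this event by $3Rk$ occurs for a set of integers $k\ge1$ of positive density. Mapping to $\D$, we obtain deterministic points $z_k$ such that, for these $k$, the holes $H_1(z_k)$ are distinct and $\dist(z_k,\partial H_1(z_k))\ge ck^{-2}$.

Condition on the labelled loops of $\B_1(\partial)$. The ensembles in these holes are then independent. By Proposition \ref{prop:geom}, the ensemble in $H_1(z_k)$ with target $z_k$ satisfies $K_{1/k}\ge\frac12m(1/k)\log k$ with probability at least $ck^{-1/2}$, for $k$ large. Moreover, $\P(\dist(0,L(0))\le u)\le Cu^c$ by \cite{SSW09}. By Koebe's theorem, if $q$ is a large constant, then $\dist(z_k,L(z_k))\ge k^{-q}$ except with probability $C/k$. By the second Borel--Cantelli lemma, both events occur for infinitely many $k$.

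For such a $k$, by Lemma \ref{lem:markov}(i) and \eqref{eq:m}, the geodesic $[\partial,L(z_k)]$ contains at least $c\log^2k$ loops $L$ whose harmonic measure in $H_{t_L}(z_k)$ seen from $z_k$ is at least $1/k$. By Beurling's estimate, this harmonic measure is at most $C(k^q\diam L)^{1/2}$. Hence $n(ck^{-q-2})\ge c\log^2k$ for infinitely many $k$.
\end{proof}

\section{The threshold for confluence}\label{sec:threshold}

We now prove Theorem \ref{th:threshold}. By conformal invariance, we may take $z=0$, and we drop $z$ from the notation. The idea is that a hole which stays away from $\partial\D$ can only be reached through a large loop, whereas a hole which touches $\partial\D$ does so infinitely often and keeps geodesics apart.

\subsection{Holes which touch the boundary}

The following proposition is a consequence of known facts on local sets of the GFF, which we recall first.
\begin{enumerate}[(F1)]
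\item Given the labelled $\CLE_4$, let $h_L$ be independent zero boundary GFFs in the interiors of the loops. Then $h=\sum_L\big(2\lambda(1-t_L)\mathbf 1_{\inte L}+h_L\big)$ is a zero boundary GFF in $\D$. See \cite[Theorem 1.2.2]{WaW17} and \cite[Section 6]{AS18}.
\item For $a>0$, the first passage set $\A_{-a}$ of $h$ is the unique connected local set containing $\partial\D$ such that $h+a$ is the sum of a non-negative measure carried by the set and of a conditionally independent zero boundary GFF in its complement. It increases with $a$. The set $\A_{-2\lambda}$ contains the two-valued set $\A_{-2\lambda,2\lambda}$, which is a $\CLE_4$ carpet. See \cite[Section 4]{ALS20}.
\item For $a\in(0,2\lambda)$, the two-valued set $\A_{-a,2\lambda-a}$ is a thin local set, and the boundary value of $h$ in each component of its complement is $-a$ or $2\lambda-a$. It is built from successive level lines, which are simple curves containing no arc of $\partial\D$. A component with value $-a$ is a Jordan domain. It is bounded by a piece of one level line and by the whole next one, an $\SLE_4(a/\lambda-2)$ curve which hits $\partial\D$ at infinitely many points. See \cite[Section 6]{ASW19} and \cite[Section 3]{AS18}.
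\end{enumerate}

\begin{proposition}\label{prop:touch}
For $t>0$, we have $\P(t<\tau,\ \partial H_t\cap\partial\D\ne\emptyset)=(1-t)_+$. Almost surely on this event, $H_t$ is a Jordan domain and $\partial H_t\cap\partial\D$ is infinite and totally disconnected.
\end{proposition}

\begin{proof}
Let $a=2\lambda t$. By (F1), and since the carpet has zero area,
$$
h+a=\sum_{L:\,t_L\le t}\big(2\lambda(1+t-t_L)\mathbf 1_{\inte L}+h_L\big)+\sum_{H}\sum_{L\subset H}\big(2\lambda(1-(t_L-t))\mathbf 1_{\inte L}+h_L\big),
$$
where $H$ ranges over the holes of $\B_t(\partial)$. By (E2) and (F1), given the labelled loops of $\B_t(\partial)$, the inner sums are independent zero boundary GFFs in the holes. In $\B_t(\partial)$, replace the interior of each loop $L$ by the first passage set of $h_L$ of level $-2\lambda(1+t-t_L)$. The resulting set has the property in (F2), so it equals $\A_{-a}$. The component $O$ of $0$ in $\D\setminus\A_{-a}$ is therefore $H_t$ if $t<\tau$. Otherwise it lies inside $L(0)$ and does not touch $\partial\D$. The event in the statement is thus the event that $O$ touches $\partial\D$.

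If $a\ge2\lambda$, this does not happen, because $O$ lies inside a loop of $\A_{-2\lambda,2\lambda}$. Suppose that $a<2\lambda$. By uniqueness in (F2), we obtain $\A_{-a}$ from $\A_{-a,2\lambda-a}$ by adding a first passage set of level $-2\lambda$ in each component with value $2\lambda-a$. The new components do not touch $\partial\D$, by the previous case. By (F3), $O$ touches $\partial\D$ exactly when the value at $0$ is $-a$, and it then has the stated properties. Since the value at $0$ has mean zero, it equals $-a$ with probability $1-a/(2\lambda)=1-t$.
\end{proof}

\subsection{Proof of Theorem \ref{th:threshold}}

Say that two loops $B,B'$ are in the same \emph{branch} if $[\partial,B]$ and $[\partial,B']$ have a loop $L$ in common. By Lemma \ref{lem:foot}, both geodesics then begin with $[\partial,L]$. This is therefore an equivalence relation, and loops in the same branch have the same foot. The number $N_t$ counts the branches which have a loop in $H_t$.

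\paragraph{Step 1. The law of $T$.} The holes $H_t$ decrease with $t$, so Proposition \ref{prop:touch} shows that $T$ is uniform on $[0,1]$. The formula in (ii) will then follow from (i).

\paragraph{Step 2. Confluence after time $T$.} Let $T<t<\tau$, so that $r=\dist(H_t,\partial\D)>0$. Take $\vp$ as in Corollary \ref{cor:big} for $r/2$. Only finitely many loops have diameter at least $\vp$, so there is $t'>t$ such that none of them has its label in $(t,t']$.

Let $B\subset H_t$ be a loop. By Lemma \ref{lem:foot}, the geodesic $[\partial,B]$ contains a loop $A$ with $t_A<t$ and $\dist(A,\partial\D)<r/2$, and a loop $A'$ with label in $(t,t']$. By \eqref{eq:stay}, we have $A'\subset H_t$, whence $\diam(A\cup A')\ge r/2$. So $[A,A']\subset[\partial,B]\setminus\{\partial\}$ contains a loop of diameter at least $\vp$, and the label of this loop is at most $t$. The finite set $\{L\in\Gamma:\diam L\ge\vp,\ t_L\le t\}$ has the required property.

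\paragraph{Step 3. Infinitely many branches before time $T$.} By monotonicity, it is enough to show that, for a fixed rational $t>0$, we have $N_t=\infty$ a.s.\ on the event of Proposition \ref{prop:touch}. On this event, $F_t$ extends to a homeomorphism of the closures, and $\partial H_t\setminus\partial\D$ is a union of infinitely many disjoint open arcs $\alpha_j$. These arcs lie in distinct components of $\D\setminus H_t$. Indeed, a crosscut of $H_t$ which joins the endpoints of $\alpha_j$ is also a crosscut of $\D$, and it separates $\alpha_j$ from the other arcs.

Condition on $\mathcal F_t$. By conformal invariance, the foot of the loop of $\Gamma^{(t)}$ around a point $w$ is distributed according to harmonic measure from $w$. Letting $w$ approach the arc $F_t^{-1}(\alpha_j)$, we see that a.s.\ some loop of $\Gamma^{(t)}$ has its foot in this arc. Let $B_j\subset H_t$ be its image under $F_t$. By Lemma \ref{lem:markov}(ii), all the loops of $[\partial,B_j]$ with label smaller than $t$ lie in the component of $\D\setminus H_t$ which contains $\alpha_j$. The loops $B_j$ are thus in distinct branches. This proves (i) and (ii).

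\paragraph{Step 4. A single branch at large distances.} By Lemma \ref{lem:markov}(i), loops which are in the same branch of $\Gamma^{(\sigma)}$ come from the same branch of $\Gamma$. For every stopping time $\sigma$, we therefore have
\begin{equation}\label{eq:mono}
N_t\le N_{t-\sigma}(\Gamma^{(\sigma)})\qquad\text{on }\{\sigma\le t<\tau\}.
\end{equation}
Fix $k\ge2$. For $t\ge1$, consider the rotation invariant event
$$
G_t=\{\tau>t,\ N_1(\Gamma^{(t-1)})\le k,\ N_t\ge2\},
$$
and set $f(t)=e^t\,\P(G_t)\le1$. By (E2),
$$
\P(N_t\ge2\mid\tau>t)\le f(t)+\P(N_1>k\mid\tau>1).
$$
The last term tends to $0$ as $k\to\infty$, because $N_1<\infty$ a.s. It remains to show that $f(t)\to0$ for each $k$.

Let $\beta=M(\omega\ge1-1/(2k))$, which is finite. It is also positive. Indeed, every bubble has harmonic measure larger than $1-1/(2k)$ when seen from a non-empty open set of exterior points, and we conclude by Fubini's theorem and the conformal invariance of $M$. Let $\sigma$ be the time of the first bubble with $\omega\ge1-1/(2k)$. It is exponential with rate $\beta$ and independent of $\tau$.

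On $G_t\cap\{\sigma\le t-1\}$, the inequality \eqref{eq:mono} shows that $\Gamma^{(\sigma)}\in G_{t-\sigma}$ and that $N_{t-\sigma}(\Gamma^{(\sigma)})\le k$. The loops of $\Gamma^{(\sigma)}$ in its hole at time $t-\sigma$ thus have at most $k$ distinct feet. One of these feet lies outside the set $I_\sigma$ of \eqref{eq:I}. Otherwise, by Lemma \ref{lem:markov}(iii), all the geodesics from $\partial$ to loops in $H_t$ would contain $L_\sigma$, and $N_t$ would equal $1$.

Given $\mathcal F_\sigma$, the law of $\Gamma^{(\sigma)}$ is invariant under rotations. After a uniform rotation, the probability that one of $k$ given points falls outside $I_\sigma$ is at most $k(1-\omega(\gamma_\sigma))\le1/2$. Hence
$$
\P(G_t)\le e^{-t}e^{-\beta(t-1)}+\frac12\int_0^{t-1}\beta e^{-\beta s}e^{-s}\,\P(G_{t-s})\,ds,
$$
that is, $f(t)\le e^{-\beta(t-1)}+\frac12\int_0^{t-1}\beta e^{-\beta s}f(t-s)\,ds$. Since $f$ is bounded, we get $\limsup f\le\frac12\limsup f$, so that $f(t)\to0$. This proves (iii). \qed

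\section{The completion and strong confluence}\label{sec:strong}

In this section, we work on the almost sure event on which Lemma \ref{lem:lsc}, Proposition \ref{prop:reroot} and Corollary \ref{cor:big} hold. The next statement replaces the Arzel\`a--Ascoli theorem.

\begin{proposition}\label{prop:compact}
Let $A_n,B_n\in\hG$ converge in $X$ to distinct points $x$ and $y$. There exist a subsequence, a geodesic $g$ from $x$ to $y$ and a dense subset $G\subset\hG$ of $g$ such that each element of $G$ belongs to $[A_n,B_n]$ for all large $n$ in the subsequence.
\end{proposition}

\begin{proof}
Since $\hG$ is countable, we may assume that $\mathbf 1_{L\in[A_n,B_n]}$ converges for each $L\in\hG$. Let $G$ be the set of $L$ for which the limit is $1$, and let $\ell=d(x,y)$. By Proposition \ref{prop:reroot}, for $L,L'\in G$,
$$
d(x,L)+d(L,y)=\ell\qquad\text{and}\qquad d(L,L')=|d(x,L)-d(x,L')|.
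$$
As $X$ is complete, it suffices to show that the numbers $d(x,L)$ for $L\in G$ are dense in $[0,\ell]$.

Suppose that they avoid an interval $[s,s']\subset[0,\ell]$ with $s<s'$. Choose $Y_n,Z_n\in[A_n,B_n]$ with $d(A_n,Y_n)\to s$ and $d(A_n,Z_n)\to s'$. An element of $\hG$ which belonged to infinitely many of the geodesics $[Y_n,Z_n]$ would be in $G$, at a distance from $x$ in $[s,s']$. So there is no such element, and the largest diameter of an element of $[Y_n,Z_n]$ tends to $0$. By Corollary \ref{cor:big}, we have $\dist(Y_n,Z_n)\to0$. For each $j$, Lemma \ref{lem:lsc} then gives
$$
d(A_j,B_j)\le\liminf_{n\to\infty}\big(d(A_j,Y_n)+d(Z_n,B_j)\big)\le d(A_j,x)+s+(\ell-s')+d(y,B_j).
$$
Letting $j\to\infty$, we obtain $s'\le s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Proposition \ref{prop:compact} shows that any two distinct points are joined by a geodesic in which the elements of $\hG$ are dense. This gives (i).

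For (ii), use this fact to choose $A\in\hG$ on a geodesic from $g(0)$ to $g(s)$ and $B\in\hG$ on a geodesic from $g(s')$ to $g(\ell)$. Let $w$ be a point of any geodesic from $g(s)$ to $g(s')$. Since $g$ is a geodesic, $d(A,w)+d(w,B)=d(A,B)$. By the same fact, $w$ is a limit of elements $L\in\hG$ such that $d(A,L)+d(L,w)=d(A,w)$, and these belong to $[A,B]$. Thus every geodesic from $g(s)$ to $g(s')$ lies in the closure of $[A,B]$. This closure is isometric to an interval, by Proposition \ref{prop:reroot}. There is therefore only one such geodesic, and it contains a dense set of elements of $[A,B]$. Since $s$ and $s'$ are arbitrary, (ii) follows. As a consequence, if a geodesic passes through $A,B\in\hG$, then its segment between them is the closure of $[A,B]$.

For (iii), take $0<u<s<s'<u'<\ell$. By (ii), there are $A_n,B_n\in g_n\cap\hG$ which converge to $g(u)$ and $g(u')$, and $g_n$ contains the closure of $[A_n,B_n]$. From any subsequence, Proposition \ref{prop:compact} extracts a further one, together with a set $G$ which is dense in a geodesic from $g(u)$ to $g(u')$. By (ii), this geodesic is $g([u,u'])$. Choose $L\in G\cap g([u,s])$ and $L'\in G\cap g([s',u'])$. For large $n$ in the extracted subsequence, $g_n$ passes through $L$ and $L'$. It then contains the closure of $[L,L']$, hence $g([s,s'])$. As the first subsequence was arbitrary, this holds for all large $n$.
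\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Balls centred at a loop}

View $\D$ as a subset of the sphere, and take the exterior of $\D$ as the interior of $\partial$. The ball of radius $t$ around $A\in\hG$ is then the closure of the union of the interiors of the elements at $d$-distance at most $t$ from $A$. Its holes are the components of its complement.

\begin{corollary}\label{cor:anyloop}
Almost surely, for every $A\in\hG$, every $t\ge1$ and every hole $H$ of the ball of radius $t$ around $A$, some finite subset of $\{L\in\hG:0<d(A,L)\le t\}$ meets all the geodesics from $A$ to the elements contained in $H$.
\end{corollary}

\begin{proof}
For $A=\partial$, this follows from Theorem \ref{th:threshold}. For a loop $A$ and $\nu$-almost every $U\subset\D$, it is the same statement in $(U^A,\Gamma^A)$, by \eqref{eq:involution} and Proposition \ref{prop:reroot}. A conformal map from $\D$ to $U$ preserves $d$ and extends to a homeomorphism of the sphere, so the statement transfers to $\D$.
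\end{proof}

\subsection{Further questions}

Our proof of Theorem \ref{th:threshold}(iii) gives no rate. We expect an exponential one, and it would be interesting to identify the exponent. We also do not determine $N_t(z)$ at the random time $t=T(z)$. Finally, our results on pairs of loops concern the metric $d$, in which the boundary is a point. They cover the geodesics of $D$ between loops $A$ and $B$ such that $D(A,B)\le t_A+t_B$. The other geodesics of $D$ would require an analogue of \eqref{eq:key} for balls grown from a boundary arc, where rotation invariance is lost.

\end{document}
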